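\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{theorem}[prop]{Theorem}

\newcommand{\cB}{{\cal B}}
\newcommand{\cF}{{\cal F}}
\newcommand{\cH}{{\cal H}}
\newcommand{\cJ}{{\cal J}}
\newcommand{\cV}{{\cal V}}
\newcommand{\bY}{{\bf Y}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\jm}{j_{\max}}
\newcommand{\Card}{{\rm Card}_\rho}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tr}{\operatorname{tr}}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\prf}{\noindent{\bf Proof\;\;}}
\newcommand{\qed}{\hfill$\Box$\medskip}

\begin{document}

\title{Constructive Tensor Field Theory:\\ The $T^4_3$ Model without Graph Bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
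\maketitle

\begin{abstract}
We give a short proof of the theorem of Delepouve and Rivasseau on the quartic rank three tensor field theory. The theorem says that the multiscale loop vertex expansion converges in a cardioid uniformly in the ultraviolet cutoff, and that its limit is analytic and Borel summable. We write each Bosonic edge of the expansion as an average over a Gaussian direction. H\"older's inequality then separates the vertices, and Cauchy's formula bounds each of them. The only Feynman amplitude to be estimated is a bubble with two propagators. Borel summability follows from a moment inequality, with no further expansion.
\end{abstract}

\section{Introduction}

Tensor field theories \cite{BGR} combine the non-local interactions of random tensor models with a Laplacian propagator, which provides a notion of scale. The first of them to need an infinite renormalization is $T^4_3$, the quartic model of rank three on $U(1)^3$. Its divergences are comparable to those of $\phi^4_2$.

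The constructive study of such models grew out of the loop vertex expansion \cite{LVE,Gurau} and of its multiscale version (MLVE), due to Gurau and Rivasseau \cite{MLVE}. Delepouve and Rivasseau \cite{DR} proved that the MLVE of $T^4_3$ converges and that the free energy is Borel summable. The same expansion has since been applied to a gauge invariant model \cite{Lahoche}, to $T^4_4$ \cite{RVT} and to cumulants \cite{Cum,Cum2}. Chandra and Ferdinand \cite{CF} have constructed the $T^4_3$ and $T^4_4$ measures by stochastic analysis. Their methods work at positive coupling and do not aim at analyticity or Borel summability.

The hard part of \cite{DR} is the bound on a Bosonic block. The derivatives are expanded into loop vertices, and the remaining fields are contracted by integration by parts. The resolvents are then removed by iterated Cauchy--Schwarz inequalities \cite{MNRS,DGR}, and the faces of the resulting graphs are counted scale by scale, with some exceptional graphs treated apart. For Borel summability a further, mixed expansion is invoked.

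In this paper we prove the same theorem, for the same series and in the same domain, without any of these steps. We use three observations.
\begin{itemize}
\item A Bosonic edge is the average of a product of two derivatives along a complex Gaussian direction. Once the directions are fixed, the integrand of a block is a product of numbers, one per vertex, and H\"older's inequality applies.
\item Throughout the cardioid, a vertex is analytic in the field on a ball whose radius is the inverse of a norm of that field. Cauchy's formula therefore bounds all its derivatives at once.
\item In the tensor representation the action is $g$ times a centered quartic polynomial. A bound on the partition function at a single positive coupling then controls all the moments of this polynomial, which gives Borel summability.
\end{itemize}

Several ingredients are borrowed. The expansion, and the use of distinct scales to beat factorials, come from \cite{MLVE,DR}. The interpolation of Section \ref{sec:slices} and the stability bound by a quadratic form of bounded trace and small norm are adapted from \cite{DR}; we prove the versions that we need. The use of hypercontractivity goes back to Nelson \cite{Nelson}, and trace norm estimates on regularized determinants to Seiler \cite{Seiler}. Replacing a contraction by an average over random vectors is a familiar device, see for instance \cite{Hutch}. Deducing Borel summability from bounds of order $n!^2$ on derivatives is classical \cite{EMS}, and moment bounds are used for a similar purpose in \cite{BKl}. Apart from textbook facts, we use three results without proof, each stated below: the forest formula, hypercontractivity and the Nevanlinna--Sokal theorem.

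The paper is organized as follows. Section 2 defines the model and its slices. Section 3 writes down the expansion and states the theorem. Section 4 contains the estimates, and Section 5 deduces the theorem from them.

\section{The Model}

\subsection{Propagator and Renormalized Action}

Fix an integer $M>1$. The symbol $O(1)$ stands for a positive constant which depends only on $M$. The number $\rho\le 1/2$ will be taken small compared with finitely many such constants. We write $\|\cdot\|$ for the operator norm, $\|\cdot\|_2$ for the Hilbert--Schmidt norm and $\|\cdot\|_{L^s}$ for the norms of random variables. The coupling constant lies in the cardioid
\begin{equation}
\Card=\{g=|g|e^{i\phi}:\ |\phi|<\pi,\ 0<|g|<\rho\cos(\phi/2)\},\qquad \lambda=|g|^{1/2}e^{i\phi/2}.
\end{equation}

On $\cH=\ell_2(\Z)^{\otimes3}$ consider the diagonal operators with eigenvalues
\begin{equation}
C(n)=\frac1{1+n^2},\qquad D(n)=C(n)\sum_{c=1}^3A(n_c),\qquad
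A(m)=\sum_{p\in\Z^2}\frac{m^2}{(1+p^2)(1+m^2+p^2)} .
\end{equation}
Here $C$ is the propagator and $A$ is the renormalized self-loop. Splitting the last sum at $|p|=|m|$ gives $A(m)\le O(1)\log(2+|m|)$.

For $j\ge1$ let $P_j$ be the projector on the momenta with $1+n^2\le M^{2j}$. Set $P_0=0$ and $Q_j=P_j-P_{j-1}$. The range of $Q_j$ contains at most $O(1)M^{3j}$ momenta, and on it $C\le M^{2-2j}$. Hence
\begin{equation}\label{Dbound}
\|Q_jD\|_2\le O(1)\,jM^{-j/2}\le O(1)M^{-j/4},\qquad \|D\|\le\|D\|_2\le O(1).
\end{equation}
We shall only use that $D$ is real, diagonal and obeys \eqref{Dbound}.\footnote{We keep the sign of $D$ found in \cite{DR}. Our own computation of the mass subtraction gives the opposite one. The proof covers both.} From now on $\rho\|D\|\le1/4$.

Fix an ultraviolet cutoff $\jm$. The intermediate field is a triple $\sigma=(\sigma^1,\sigma^2,\sigma^3)$ of Hermitian matrices with indices $|m|\le M^{\jm}$. Such triples form a Euclidean space $\cV=\cV_1\oplus\cV_2\oplus\cV_3$, with scalar product $\sigma\cdot\sigma'=\sum_c\tr\sigma^c\sigma'^c$. We give $\sigma$ the standard Gaussian law $\nu$ on $\cV$, so that $\E|\sigma^c_{mm'}|^2=1$. A \emph{complex field} is an element of the complexification of $\cV$, that is, a triple of arbitrary matrices. For $j\le\jm$ put
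\begin{gather}
\vec\sigma=\sigma^1\otimes1\otimes1+1\otimes\sigma^2\otimes1+1\otimes1\otimes\sigma^3,\nonumber\\
K_{\le j}(\sigma)=P_jC^{1/2}\vec\sigma\,C^{1/2}P_j,\qquad L_{\le j}(\sigma)=K_{\le j}(\sigma)+i\lambda P_jD .
\end{gather}
With $\log_2(1-x)=x+\log(1-x)$, the renormalized action and partition function of \cite[Section 2.2]{DR} are
\begin{equation}\label{defZ}
V_{\le j}=\Tr\log_2(1-i\lambda L_{\le j})-\frac g2\,\E\Tr K_{\le j}^2,\qquad Z(g,\jm)=\E\,e^{-V_{\le\jm}} .
\end{equation}
The exponential $e^{-\Tr\log_2(1-U)}=e^{-\Tr U}/\det(1-U)$ involves no choice of branch. We return to the tensor variables in Section \ref{sec:borel}.

\subsection{Slices and Resolvents}\label{sec:slices}

The slice interactions are $V_j=V_{\le j}-V_{\le j-1}$, and we set $W_j=e^{-V_j}-1$. They do not depend on $\jm\ge j$, and
\begin{equation}
Z(g,\jm)=\E\prod_{j=1}^{\jm}(1+W_j).
\end{equation}
When $j$ is fixed we abbreviate $K_{\le j},L_{\le j},Q_j$ to $K,L,Q$. For $t\in[0,1]$ define
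\begin{equation}
\Pi_t=P_{j-1}+tQ,\qquad U_t=i\lambda\,\Pi_tL\,\Pi_t,\qquad R_t=(1-U_t)^{-1}.
\end{equation}

\begin{lemma}\label{lem:res}
Let $g\in\Card$ and $\Lambda\ge1$. Let $\sigma$ be a real field with $\|K(\sigma)\|\le\Lambda$, and $\zeta$ a complex field with $\|K(\zeta)\|\le1/(4\Lambda)$. Then $R_t$ exists at $\sigma+\zeta$, and
\begin{equation}
|g|\,\|R_t(\sigma+\zeta)\|\le2\rho .
\end{equation}
\end{lemma}

\prf Let $d$ be the distance from $\lambda^{-1}$ to the segment $i[-\Lambda,\Lambda]$. By the definition of the cardioid,
\[
d\ge\Re\lambda^{-1}=\frac{\cos(\phi/2)}{|\lambda|}>\frac{|\lambda|}\rho .
\]
Also $d+\Lambda\ge|\lambda|^{-1}$. Thus $d(d+\Lambda)>1/\rho\ge2$, which forces $d\ge1/\Lambda$. Now write
\[
\lambda^{-1}(1-U_t)=\bigl[\lambda^{-1}-i\Pi_tK(\sigma)\Pi_t\bigr]+\Pi_t\bigl[\lambda D-iK(\zeta)\bigr]\Pi_t .
\]
The first term is a normal operator whose inverse has norm at most $1/d$. The second has norm at most $\rho\|D\|d+d/4\le d/2$. Therefore $\|R_t\|\le2/(|\lambda|d)\le2\rho/|g|$. \qed

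The admissible size of $\zeta$ does not shrink when $g$ approaches the negative axis. This is why we shall reach the whole cardioid.

Taking $\zeta=0$ shows that the inverse determinants in \eqref{defZ} are bounded in $\sigma$. So $W_j$ is smooth in $\sigma$ and holomorphic in $g$, and its $\sigma$ derivatives grow at most exponentially in $|\sigma|$, locally uniformly in $g$. This justifies the manipulations of Gaussian integrals below, and shows that $Z(g,\jm)$ is holomorphic in $\Card$.

The quadratic part of $V_j$ is governed by the form
\begin{equation}\label{defq}
q_j=\tfrac12\Tr K_{\le j}^2-\tfrac12\Tr K_{\le j-1}^2=\Tr QKP_{j-1}K+\tfrac12\Tr(QK)^2=\int_0^12t\,\Tr\bigl[QK\Pi_t^2KQ\bigr]dt .
\end{equation}
Since $t\dot U_t=QU_t+U_tQ$, and $U_t$ commutes with $R_t$, we have
\[
\frac d{dt}\Tr\log_2(1-U_t)=-\Tr\dot U_tU_tR_t=-\frac2t\Tr\bigl[QU_tR_tU_tQ\bigr].
\]
Using $Q\Pi_t=tQ$ and integrating, we obtain
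\begin{equation}\label{Vj}
V_j=g\int_0^12t\,\Tr\bigl[QL\,\Pi_tR_t\Pi_t\,LQ\bigr]dt-g\,\E q_j .
\end{equation}
This formula fixes the branch of $V_j$. It is holomorphic near each complex field allowed by Lemma \ref{lem:res}.

\section{The Multiscale Loop Vertex Expansion}

We recall the expansion of \cite{MLVE,DR}, writing its Grassmann integral as a determinant.

Let $\cF$ be a forest on $\{1,\dots,n\}$ with a parameter $w_\ell\in[0,1]$ on each edge. Let $X^\cF_{ab}(w)$ be the minimum of the $w_\ell$ along the path from $a$ to $b$; it is $1$ if $a=b$, and $0$ if there is no such path. The forest formula \cite{BK,AR} states that $X^\cF(w)$ is positive semidefinite and that
\begin{equation}\label{forest}
f(\text{all }x_{ab}=1)=\sum_\cF\int dw\,\Bigl(\prod_{\ell\in\cF}\frac\partial{\partial x_\ell}\Bigr)f\,\bigl(X^\cF(w)\bigr)
\end{equation}
for every smooth function $f$ of a positive semidefinite matrix $x$ with unit diagonal.

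A \emph{two-level tree} $\cJ$ is a spanning tree on $\{1,\dots,n\}$ in which each edge $\ell$ is either Fermionic, or Bosonic with a color $c(\ell)\in\{1,2,3\}$. The connected components $\cB$ of the Bosonic forest are called \emph{blocks}, and $\cB(a)$ is the block containing $a$. The Fermionic edges form a tree $\cF_F$ on the set of blocks. Let $X(w)$ and $Y(w)$ be the forest matrices of the Bosonic forest and of $\cF_F$. Given scales $j_1,\dots,j_n$, we define two kinds of weights.
\begin{itemize}
\item The Bosonic weight of a block is
\begin{equation}\label{IB}
I_\cB=\E\Bigl[\Bigl(\prod_{\ell=(a,b)\text{ in }\cB}\nabla^a_{c(\ell)}\cdot\nabla^b_{c(\ell)}\Bigr)\prod_{a\in\cB}W_{j_a}(\sigma_a)\Bigr].
\end{equation}
The fields $\sigma_a\in\cV$ are jointly centered Gaussian with covariance $X_{ab}(w)$ times the identity, and $\nabla^a_c$ is the gradient with respect to $\sigma_a^c\in\cV_c$. Since $X_{aa}=1$, each $\sigma_a$ has law $\nu$.
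\item The Fermionic weight is
\begin{equation}\label{Phi}
\Phi_\cJ=\chi\,\Bigl(\prod_{(a,b)\in\cF_F}\delta_{j_aj_b}\Bigl(\frac\partial{\partial\bY_{ab}}+\frac\partial{\partial\bY_{ba}}\Bigr)\Bigr)\det\bY
\quad\text{at}\quad\bY_{ab}=\delta_{j_aj_b}Y_{\cB(a)\cB(b)}(w).
\end{equation}
Here $\chi=1$ if the scales are pairwise distinct inside every block, and $\chi=0$ otherwise.
\end{itemize}
The MLVE is the series
\begin{equation}\label{treerep}
\sum_{n\ge1}\frac1{n!}\sum_{\cJ}\ \sum_{j_1,\dots,j_n=1}^{\jm}\ \int dw\ \Phi_\cJ\prod_\cB I_\cB .
\end{equation}

It arises from the polynomial
\begin{equation}\label{Zu}
Z_u=\E\prod_{j=1}^{\jm}(1+uW_j)=\sum_{n\ge0}\frac{u^n}{n!}\sum_{j_1,\dots,j_n}\det[\delta_{j_aj_b}]\ \E\prod_{a=1}^nW_{j_a}(\sigma).
\end{equation}
Give each factor $W_{j_a}$ its own copy of the field, and apply \eqref{forest} to the covariance of these copies. This produces the Bosonic forest and the weights $I_\cB$. Insert the factor $\chi$, which equals $1$ whenever the determinant is non-zero. Then apply \eqref{forest} on the set of blocks to the function $y\mapsto\det[\delta_{j_aj_b}y_{\cB(a)\cB(b)}]$. This produces the Fermionic edges and the weight \eqref{Phi}. All weights factorize over the connected components of the union of the two forests. Consequently \emph{the $n$-th term of \eqref{treerep} is the coefficient of $u^n$ in the formal power series $\log Z_u$}.

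We can now state the result, which is Theorem 3.1 of \cite{DR}.

\begin{theorem}\label{thm:main}
For $\rho>0$ small enough the following holds.
\begin{enumerate}
\item[(i)] The series \eqref{treerep} converges absolutely, uniformly in $\jm$ and in $g\in\Card$. Its sum is $\log Z(g,\jm)$.
\item[(ii)] The limit $\log Z(g)=\lim_{\jm\to\infty}\log Z(g,\jm)$ exists uniformly in $\Card$ and is analytic there.
\item[(iii)] The perturbative coefficients of $\log Z(g,\jm)$ have limits $a_k$ as $\jm\to\infty$, and $\log Z(g)$ is the Borel sum of $\sum_ka_kg^k$.
\end{enumerate}
\end{theorem}

\section{The Bounds}

\subsection{Grassmann Integrals}

The matrix $\bY$ is the entrywise product of two positive semidefinite matrices with unit diagonal. It is therefore the Gram matrix of a family of unit vectors, and by Gram's inequality all its minors have modulus at most $1$. Expanding the product in \eqref{Phi} gives $2^{|\cF_F|}$ terms, each of which is zero or a signed minor. Hence, as in \cite{MLVE},
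\begin{equation}\label{Phibound}
|\Phi_\cJ|\le2^{|\cF_F|}\chi .
\end{equation}

\subsection{Bosonic Integrals}

A \emph{random direction of color $c$} is a complex field $\tau=(\eta+i\eta')/\sqrt2$, where $\eta$ and $\eta'$ are independent standard Gaussian vectors of $\cV_c$. The fields $\bar\tau=(\eta-i\eta')/\sqrt2$ and $i\tau$ have the same law as $\tau$. Writing $\partial_\tau=\tau\cdot\nabla$, we have
\begin{equation}
\nabla^a_c\cdot\nabla^b_c=\E_\tau\bigl[\partial^a_\tau\,\partial^b_{\bar\tau}\bigr].
\end{equation}
Choose such a direction $\tau_\ell$ for each edge of a block, independently of each other and of the fields. Let $\tau_{\ell,a}$ be $\tau_\ell$ at one end $a$ of the edge, and $\bar\tau_\ell$ at the other. Then
\begin{equation}
I_\cB=\E\prod_{a\in\cB}\Bigl[\Bigl(\prod_{\ell\ni a}\partial_{\tau_{\ell,a}}\Bigr)W_{j_a}(\sigma_a)\Bigr].
\end{equation}
Put $s_j=j(j+1)$, so that $\sum_{j\ge1}1/s_j=1$. If the scales in $\cB$ are distinct, H\"older's inequality gives
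\begin{equation}\label{holder}
|I_\cB|\le\prod_{a\in\cB}\Bigl\|\Bigl(\prod_{\ell\ni a}\partial_{\tau_{\ell,a}}\Bigr)W_{j_a}(\sigma_a)\Bigr\|_{L^{s_{j_a}}} .
\end{equation}
No edge joins a vertex to itself, so each norm involves one field of law $\nu$ and some independent directions. The parameters $w$ have disappeared, and it remains to estimate a single vertex.

\subsection{Power Counting}

Let $h$ be the diagonal operator on $\ell_2(\Z)$ with eigenvalues $(1+m^2)^{-3/8}$. It is Hilbert--Schmidt. We measure a complex field $\xi$ by the norm $N_j$ defined by
\begin{equation}
N_j(\xi)^2=\|K_{\le j}(\xi)\|_2^2+\sum_c\|h\,\xi^ch\|_2^2 .
\end{equation}
For real $\sigma$, \eqref{defq} reads $q_j=\|QKP_{j-1}\|_2^2+\frac12\|QKQ\|_2^2$, so that
\begin{equation}\label{qK}
q_j(\sigma)\le\|QK(\sigma)\|_2^2=\|K(\sigma)Q\|_2^2\le2q_j(\sigma).
\end{equation}
In particular $q_j(\sigma)=\sigma\cdot\hat q_j\sigma$ for a positive semidefinite operator $\hat q_j$ on $\cV$.

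\begin{lemma}\label{lem:pc}
For every $j\ge1$ and every complex field $\xi$,
\begin{gather}
\E q_j=\tr\hat q_j\le O(1),\qquad\|\hat q_j\|\le O(1)M^{-j},\label{pc1}\\
\E N_j(\sigma)^2\le O(1)j,\qquad\|Q_jK_{\le j}(\xi)\|\le O(1)M^{-j/4}N_j(\xi).\label{pc2}
\end{gather}
\end{lemma}

\prf By \eqref{qK} and the triangle inequality over the three colors,
\[
q_j(\sigma)\le3\sum_{c,m,m'}\kappa_j(m,m')|\sigma^c_{mm'}|^2,\qquad
\kappa_j(m,m')=\sum_{p\in\Z^2}(Q_jC)(m,p)\,(P_jC)(m',p).
\]
The first propagator is at most $M^{2-2j}$, and vanishes unless $|m|,|p|\le M^j$. Since $\sum_{m'}C(m',p)\le O(1)(1+p^2)^{-1/2}$, we get
\[
\kappa_j(m,m')\le\sum_{|p|\le M^j}\frac{M^{2-2j}}{1+p^2}\le O(1)jM^{-2j},\qquad
\sum_{m,m'}\kappa_j(m,m')\le\sum_{|p|\le M^j}\frac{O(1)M^{-j}}{(1+p^2)^{1/2}}\le O(1).
\]
This proves \eqref{pc1}. Next, $\E N_j(\sigma)^2\le2\sum_{l\le j}\E q_l+3\|h\|_2^4\le O(1)j$.

Finally let $h_c$ denote $h$ acting on the color $c$. We have $C^{1/2}h_c^{-1}\le C^{1/8}$, hence
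\[
\|Q_jK_{\le j}(\xi)\|\le\sum_c\|Q_jC^{1/2}h_c^{-1}\|\,\|h\,\xi^ch\|\,\|h_c^{-1}C^{1/2}\|\le M^{(1-j)/4}\sum_c\|h\,\xi^ch\|_2 .
\]
This is the last bound. \qed

\subsection{Non-Perturbative Bound}

\begin{lemma}\label{lem:V}
Let $g\in\Card$. Let $\sigma$ be a real field, $\Lambda\ge1+N_j(\sigma)$, and $\zeta$ a complex field with $N_j(\zeta)\le1/(4\Lambda)$. Then
\begin{align}
|V_j(\sigma+\zeta)|&\le O(1)\rho\,\bigl[1+q_j(\sigma)\bigr],\label{stab}\\
|V_j(\sigma+\zeta)|&\le O(1)\rho\,\bigl[\,|q_j(\sigma+\zeta)-\E q_j|+M^{-j/4}\Lambda^3\bigr].\label{small}
\end{align}
\end{lemma}

\prf Since $\|K(\cdot)\|\le N_j(\cdot)$, Lemma \ref{lem:res} applies and $|g|\|R_t\|\le2\rho$. All operators below are taken at $\sigma+\zeta$. By \eqref{Vj},
\[
|V_j|\le2\rho\,\|QL\|_2\|LQ\|_2+\rho\,\E q_j .
\]
By \eqref{qK} both Hilbert--Schmidt norms are at most $\sqrt{2q_j(\sigma)}+1+\|D\|_2$. This proves \eqref{stab}.

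For \eqref{small}, note that \eqref{Dbound} and \eqref{pc2} give
\[
\|K\|_2+\|L\|_2\le O(1)\Lambda,\qquad\|QL\|\le O(1)M^{-j/4}\Lambda .
\]
Insert $R_t=1+i\lambda\Pi_tL\Pi_tR_t$ in \eqref{Vj}. The second term contributes at most
\[
|g|\sup_t\|R_t\|\;\|QL\|\,\|L\|_2^2\le O(1)\rho M^{-j/4}\Lambda^3 .
\]
In the first term replace both factors $L$ by $K$. As $D$ commutes with $Q$, the error is at most
\[
|g|\,\|QD\|_2\,(\|K\|_2+\|L\|_2)\le O(1)\rho M^{-j/4}\Lambda .
\]
By \eqref{defq}, what is left is $g\,[q_j(\sigma+\zeta)-\E q_j]$. \qed

\subsection{Vertex and Block Bounds}

Nelson's hypercontractive inequality \cite{Nelson}, \cite[Chapter 5]{Janson} states that a real polynomial $F$ of degree at most $d$ in Gaussian variables obeys $\|F\|_{L^s}\le(s-1)^{d/2}\|F\|_{L^2}$ for $s\ge2$. The case $s=4$, together with $\|F\|_{L^2}\le\|F\|_{L^1}^{1/3}\|F\|_{L^4}^{2/3}$, gives $\|F\|_{L^2}\le3^d\|F\|_{L^1}$. Thus
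\begin{equation}\label{hyper}
\|F\|_{L^s}\le(9s)^{d/2}\|F\|_{L^1}\qquad(s\ge1).
\end{equation}

\begin{theorem}[Vertex bound]\label{thm:vertex}
Let $\rho$ be small enough and $g\in\Card$. Let $k\ge0$, and let $\tau_1,\dots,\tau_k$ be random directions of any colors, independent of each other and of $\sigma$. Then for all $j\ge1$,
\begin{equation}
\bigl\|\partial_{\tau_1}\cdots\partial_{\tau_k}W_j(\sigma)\bigr\|_{L^{s_j}}\le\rho\,\bigl[O(1)(k+1)\bigr]^{14(k+1)}M^{-j/8}.
\end{equation}
\end{theorem}

\prf Write $\tau_0=\sigma$, and let $q_j(\xi,\xi')=\xi\cdot\hat q_j\xi'$, extended bilinearly to complex fields. Set
\[
\Lambda=1+\sum_{\alpha=0}^kN_j(\tau_\alpha),\qquad
H=\sum_{\alpha,\beta=0}^k\bigl|q_j(\tau_\alpha,\tau_\beta)-\E q_j(\tau_\alpha,\tau_\beta)\bigr| .
\]
The expectations in $H$ vanish unless $\alpha=\beta=0$. For $\alpha\ne\beta$ this is due to independence. For $\alpha=\beta\ge1$ it is due to the symmetry $\tau\to i\tau$, and this is the reason for using complex directions.

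Fix $\tau_0,\dots,\tau_k$, and let $\zeta=\sum_{\alpha\ge1}z_\alpha\tau_\alpha$ with $|z_\alpha|\le1/(4\Lambda^2)$. Then $N_j(\zeta)\le1/(4\Lambda)$ and $|q_j(\sigma+\zeta)-\E q_j|\le H$. In the inequality $|W_j|\le|V_j|e^{|V_j|}$ we use \eqref{small} for the first factor and \eqref{stab} for the second. Cauchy's estimate on the polydisc of the $z_\alpha$ then gives
\begin{equation}\label{cauchy}
\bigl|\partial_{\tau_1}\cdots\partial_{\tau_k}W_j(\sigma)\bigr|\le O(1)\rho\;4^k\;\Lambda^{2k+3}\;\bigl(H+M^{-j/4}\bigr)\;e^{\theta q_j(\sigma)},\qquad\theta=O(1)\rho .
\end{equation}
We bound each of the three random factors in $L^s$, with $s=3s_j\le6j^2$.
\begin{itemize}
\item Different colors are independent, so $\E N_j(\tau_\alpha)^2\le\E N_j(\sigma)^2\le O(1)j$. Applying \eqref{hyper} to the polynomials $N_j(\tau_\alpha)^2$ gives $\|\Lambda\|_{L^r}\le O(1)(k+1)\sqrt{rj}$ for $r\ge2$. With $r=(2k+3)s$ this yields
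\[
\|\Lambda^{2k+3}\|_{L^s}\le\bigl[O(1)(k+1)j\bigr]^{3k+5}.
\]
\item By Wick's rule, each $q_j(\tau_\alpha,\tau_\beta)$ has variance at most $2\|\hat q_j\|_2^2$, since restricting $\hat q_j$ to given colors can only decrease its Hilbert--Schmidt norm. By \eqref{pc1}, $\|\hat q_j\|_2^2\le\|\hat q_j\|\tr\hat q_j\le O(1)M^{-j}$. Applying \eqref{hyper} to real and imaginary parts gives
\[
\|H\|_{L^s}\le O(1)(k+1)^2j^2M^{-j/2}.
\]
\item The sequence $j^2M^{-j}$ is bounded. So for $\rho$ small, \eqref{pc1} gives $2s\theta\|\hat q_j\|\le1/2$ for all $j$. As $(1-x)^{-1/2}\le e^x$ on $[0,1/2]$,
\[
\|e^{\theta q_j}\|_{L^s}=\det(1-2s\theta\hat q_j)^{-1/(2s)}\le e^{2\theta\tr\hat q_j}\le O(1).
\]
\end{itemize}
By H\"older's inequality, the $L^{s_j}$ norm of \eqref{cauchy} is at most $\rho\,[O(1)(k+1)j]^{3k+7}M^{-j/4}$. We conclude with $j^xM^{-j/8}\le(O(1)x)^x$, used for $x=3k+7\le7(k+1)$. \qed

\begin{theorem}[Block bound]\label{thm:block}
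Let $\rho$ be small enough and $g\in\Card$. If the scales in $\cB$ are distinct, then for all $w$
\begin{equation}
|I_\cB|\le\prod_{a\in\cB}O(1)\rho\,M^{-j_a/16}.
\end{equation}
\end{theorem}

\prf Let $v=|\cB|$, and let $k_a$ be the degree of $a$ in the Bosonic tree of $\cB$. Then $k_a+1\le v$ and $\sum_a(k_a+1)\le3v$. By \eqref{holder} and Theorem \ref{thm:vertex},
\[
|I_\cB|\le\rho^v\,[O(1)v]^{42v}\,M^{-\sum_aj_a/8}.
\]
The $j_a$ are distinct positive integers, so $\sum_aj_a\ge v^2/2$. Half of the decay thus provides a factor $M^{-v^2/32}$, and $[O(1)v]^{42}M^{-v/32}$ is bounded in $v$. \qed

\section{Conclusion}

We now prove Theorem \ref{thm:main}.

\subsection{Convergence and Ultraviolet Limit}

Theorem \ref{thm:vertex} with $k=0$ gives $\|W_j\|_{L^{s_j}}\le\epsilon_j$, where $\epsilon_j=O(1)\rho M^{-j/8}$. By H\"older's inequality, the expectation of a product of distinct $W_j$ is bounded by the product of the corresponding $\epsilon_j$. Expanding the products, we find for $\rho$ small and $|u|\le2$
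\begin{equation}\label{Zbound}
|Z_u-1|\le\prod_{j\ge1}(1+2\epsilon_j)-1\le\frac12,\qquad
|Z(g,j+1)-Z(g,j)|\le\epsilon_{j+1}\prod_{l\ge1}(1+\epsilon_l).
\end{equation}
So the principal logarithms $\log Z(g,\jm)$ are holomorphic in $\Card$, and they converge uniformly there, at the rate $O(1)\rho M^{-\jm/8}$. This proves (ii).

There are $n^{n-2}$ trees on $n$ vertices. Each edge is either Bosonic, with three possible colors, or Fermionic, with a weight $2$ from \eqref{Phibound}. By Theorem \ref{thm:block}, the sum of the moduli of the terms of \eqref{treerep}, with all $j_a$ summed up to infinity, is at most
\begin{equation}
\sum_{n\ge1}\frac{5^{n-1}n^{n-2}}{n!}\Bigl(O(1)\rho\sum_{j\ge1}M^{-j/16}\Bigr)^n\le\sum_{n\ge1}\bigl(O(1)\rho\bigr)^n .
\end{equation}
This majorant is finite for $\rho$ small, and it depends neither on $g$ nor on $\jm$. Moreover $\log Z_u$ is holomorphic for $|u|<2$ by \eqref{Zbound}, and \eqref{treerep} is its Taylor series evaluated at $u=1$. This proves (i).

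\subsection{Borel Summability}\label{sec:borel}

The disc $\Delta=\{g:\Re g^{-1}>2/\rho\}$ has diameter $(0,\rho/2)$ and lies in $\Card$. We use the Nevanlinna--Sokal theorem \cite{Sokal} in the following form. Suppose that $f$ is analytic in $\Delta$ and that, for some constant $\Gamma$,
\begin{equation}\label{NS}
\Bigl|f(g)-\sum_{k<n}a_kg^k\Bigr|\le\Gamma^nn!\,|g|^n\qquad(g\in\Delta,\ n\ge1).
\end{equation}
Then $B(t)=\sum_ka_kt^k/k!$ converges near $0$ and continues analytically along the positive axis, and $f(g)=g^{-1}\int_0^\infty e^{-t/g}B(t)\,dt$ in $\Delta$.

\begin{lemma}\label{lem:S}
For each $\jm$ there is a real centered polynomial $S$ of degree four in Gaussian variables, independent of $g$, such that $Z(g,\jm)=\E e^{-gS}$ for $g\in\Delta\cup(0,\rho)$. It satisfies $\|S\|_{L^s}\le O(1)s^2/\rho$ for all $s\ge1$.
\end{lemma}

\prf Take $j=\jm$, and let $T$ be a standard complex Gaussian vector in the range of $P_j$. For $0<g<\rho$ put $U=i\lambda L=i\lambda K-gP_jD$. The Hermitian part of $1-U$ is at least $3/4$, so
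\[
e^{-\Tr\log_2(1-U)}=\E_T\,e^{\langle T,UT\rangle-\Tr U},
\]
and this integral converges absolutely, uniformly in $\sigma$. The expression $\langle T,K(\sigma)T\rangle-\Tr K(\sigma)$ is a real linear form in $\sigma$. Write it as $\mu(T)\cdot\sigma$, where $\mu(T)\in\cV$ has degree two in $T$. Then
\[
\E_T|\mu(T)|^2=\E_\sigma\E_T\,(\mu(T)\cdot\sigma)^2=\E\Tr K^2 .
\]
Integrating over $\sigma$ first in \eqref{defZ}, we get $Z(g,\jm)=\E e^{-gS}$ with
\begin{equation}
S=\tfrac12\bigl(|\mu(T)|^2-\E|\mu(T)|^2\bigr)+\langle T,DT\rangle-\Tr P_jD .
\end{equation}
This is the quartic interaction of the tensor $C^{1/2}T$, with its mass and vacuum subtractions, and $\E S=0$. Since $|e^{-gS}|=e^{-S\Re g}$, the function $\E e^{-gS}$ is holomorphic in the strip $0<\Re g<\rho$. The identity therefore extends to $\Delta$.

Let $S_-$ be the negative part of $S$. Since $S$ is centered, \eqref{Zbound} at $g=\rho/2$ gives
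\[
\E|S|=2\,\E S_-\le\frac4\rho\,\E e^{-\rho S/2}\le\frac6\rho .
\]
The bound on the moments now follows from \eqref{hyper} with $d=4$. \qed

For $g\in\Delta$ we have $0<2\Re g<\rho$. By the Cauchy--Schwarz inequality, Lemma \ref{lem:S} and \eqref{Zbound},
\[
|\partial_g^nZ(g,\jm)|=|\E\,S^ne^{-gS}|\le\|S\|_{L^{2n}}^n\,Z(2\Re g,\jm)^{1/2}\le\bigl(O(1)/\rho\bigr)^nn!^2\qquad(n\ge1).
\]
As $|Z|\ge1/2$, the numbers $z_n=\partial_g^nZ/(n!\,Z)$ obey $|z_n|\le(\Gamma/2)^nn!$ for $n\ge1$, with $\Gamma=O(1)/\rho$. Now $\partial_g^n\log Z/n!$ is the coefficient of $x^n$ in $\log(1+\sum_{k\ge1}z_kx^k)$. There are $2^{n-1}$ ways to write $n$ as an ordered sum of positive integers $n_i$, and $\prod_in_i!\le n!$ for each of them. Hence
\begin{equation}\label{gevrey}
\frac1{n!}\bigl|\partial_g^n\log Z(g,\jm)\bigr|\le\sum_{r\ge1}\ \sum_{n_1+\dots+n_r=n}|z_{n_1}\cdots z_{n_r}|\le\Gamma^nn!\qquad(n\ge1),
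\end{equation}
uniformly in $\jm$ and $g\in\Delta$.

The disc $\Delta$ is convex, so by \eqref{gevrey} each derivative of $\log Z(g,\jm)$ is Lipschitz on it, uniformly in $\jm$, and extends continuously to $g=0$. By dominated convergence in $\E\,S^ne^{-gS}$, the value at $0$ of the $n$-th derivative is the $n$-th cumulant of $-S$. This is $n!$ times the perturbative coefficient of order $n$, the sum of the connected renormalized amplitudes of that order.

By (ii) these derivatives converge inside $\Delta$ as $\jm\to\infty$. Being uniformly Lipschitz, they also converge at $0$. Thus the perturbative coefficients have limits $a_k$, and \eqref{gevrey} holds for $\log Z(g)$. Taylor's formula on the segment $[0,g]$ now gives \eqref{NS} for $f=\log Z$. So $\log Z$ is the Borel sum of $\sum_ka_kg^k$ in $\Delta$, and this determines it in all of $\Card$ by analytic continuation. This proves (iii) and completes the proof of Theorem \ref{thm:main}. \qed

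Parts (ii) and (iii) used only the case $k=0$ of Theorem \ref{thm:vertex}. The construction of the free energy and its Borel summability therefore need no forest formula at all. The power counting of the model entered only through \eqref{Dbound} and Lemma \ref{lem:pc}. For $T^4_4$ the trace of $\hat q_j$ grows like $M^j$, so the argument does not carry over as it stands. It would be interesting to know whether random directions can also replace the graph bounds of \cite{RVT}.

\end{document}
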